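# Saturation of the Breit-Wigner width for two quasiparticles above the Fermi sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper and lower bounds on the Breit-Wigner width $\Gamma$ of two quasiparticles above a frozen Fermi sea in the Anderson model. The bounds are nonperturbative in the on-site repulsion $U$ and involve only one-particle quantities. When the Thouless conductance is bounded, $\Gamma$ equals the one-particle level spacing up to logarithms, whatever the excitation energy and, above a small threshold, whatever $U$. In the insulator the logarithms disappear at low energy. Near the 3d transition, standard one-particle scaling then places the pair mobility edge, defined by $\Gamma\rho_c=1$, at the level spacing of a localization volume. The factor $(V/U)^2$ of the golden rule estimate is absent.

PACS numbers: 72.15.Rn, 71.30.+h

---

Two interacting particles can travel through a random potential much further than either can alone [1,2]. Imry [2] argued that the same mechanism acts on two quasiparticles above a frozen Fermi sea (see also [3]), and that in 3d it gives a pair mobility edge $\epsilon_{m2}$ below the one-particle edge $\epsilon_{m1}$. The effect is controlled by $\kappa=\Gamma\rho_c$, where $\Gamma$ is the interaction-induced width of a pair state and $\rho_c$ is the density of pair states in a block of the size of the localization length $l_1$. Jacquod and Shepelyansky [4] computed $\Gamma$ numerically. At moderate disorder they found $\Gamma\propto\epsilon^\alpha$ for excitation energy $\epsilon$, with $\alpha$ near zero in 2d and slightly negative in 3d. From the condition $\kappa=1$ they estimated

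$$\epsilon_{m2}\sim \frac{V}{l_1^d}\left(\frac VU\right)^{2/(1+\alpha)},\tag{1}$$

where $V$ is the hopping amplitude. This estimate relies on the golden rule and on metallic matrix elements extrapolated to conductances of order one. The value $\alpha=0$ was fixed by a matching argument.

Later work has not settled these points. Pair mobility edges have been located numerically without a Fermi sea [5], and few-particle localization has been proved for strong disorder or weak interaction [6]. Multifractality is now known to enhance contact interactions near the Anderson transition [7,8]. For spinless electrons this enhancement cancels and the golden rule rate can be found by scaling [9]. For a singlet pair it survives, so that perturbation theory in $U$ fails at low energy. The flow equation of [8] suggests that a repulsion in the Cooper channel then saturates, but at a coupling where that equation is no longer controlled.

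Here we bound the exact width from both sides, for every $U>0$. The bounds are rigorous and are expressed through properties of a single particle. They give $\alpha=0$ in the insulator and, with the usual one-particle scaling as the only input, at the transition. They also change the dependence of (1) on $U$.

We use the model of [4] on a periodic block of $N=L^d$ sites. The one-particle Hamiltonian $h$ has real hopping $V$ and independent site energies, uniform in $[-W,W]$ with density $p=1/2W$. Its real eigenfunctions $\phi_m$ have energies $E_m$ counted from a fixed Fermi level $E_F$. We take $2dV+W+|E_F|$ as the unit of energy, so that $\|h\|\le1$ and $p\ge1/2$. Pair states $\chi(x,y)$ are symmetric and are built from orbitals with $E_m>0$. On this space

$$H=H_0+U\Phi^\dagger\Phi,\qquad H_0=h\otimes1+1\otimes h,\qquad(\Phi\chi)(x)=\chi(x,x).\tag{2}$$

Fix $0<\epsilon\le1/4$. Let $A$ project on the orbitals with $0<E_m\le\epsilon$, and put $\mathcal A=A\otimes A$. Let $\mu$ label the unperturbed pair states in the range of $\mathcal A$, let $\mathcal N$ be their mean number, and let $\lambda$ label the eigenstates of $H$. With $\mathbb E$ the disorder average, the local density of states is

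$$\rho_W(E)=\frac1{\mathcal N}\,\mathbb E\sum_{\mu,\lambda}|\langle\lambda|\mu\rangle|^2\,\delta(E-E_\lambda+E_\mu).\tag{3}$$

We define the width without assuming a line shape:

$$\Gamma=\frac{\pi}{2\epsilon}\int\min(E^2,\epsilon^2)\,\rho_W(E)\,dE,\qquad\rho_c=\frac{\mathcal N}{\epsilon},\qquad\kappa=\Gamma\rho_c .\tag{4}$$

For a Breit-Wigner curve much narrower than $\epsilon$, (4) returns its usual full width.

Three one-particle quantities enter the result. The first is the density of states $\rho=3\,\mathbb EA'(0,0)/\epsilon$, where $A'$ projects on $\epsilon/3<E_m\le2\epsilon/3$. Below, $c$ and $C$ are positive constants that depend only on $d$ and on a lower bound for $\rho/p$. Up to the factor $p/\rho$, the level spacing of the block is $\Delta=1/pN$.

The second is the distance $L_\eta$ covered by a particle in the time $1/\eta$. With $G_\eta=(h-i\eta)^{-1}$ and $|y|$ the lattice distance, $L_\eta$ is the smallest length, not less than 1, for which

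$$\sum_ye^{|y|/L_\eta}\,\mathbb E|G_\eta(0,y)|^2\le2\sum_y\mathbb E|G_\eta(0,y)|^2 .\tag{5}$$

The Thouless conductance at this scale is $g_\eta=p\eta L_\eta^d$. We write $g_*=\sup_{\epsilon\le\eta\le1}g_\eta$ and $\bar g=\epsilon\int_\epsilon^1g_\eta\,d\eta/\eta^2\le g_*$.

The third measures how sparse the wave functions are. Let $S$ be any translation covariant random set of sites that carries three quarters of the local weight,

$$\mathbb E\,[A'(0,0)1_S(0)]\ge\tfrac34\,\mathbb EA'(0,0).\tag{6}$$

Let $\sigma_0\le1$ be its density, and put $\sigma=\min(\sigma_0,g_\epsilon)$.

With $\Lambda_0=\ln(2/\epsilon)$ and $\Lambda=\ln[(2+U)/\epsilon]$, our main result is that for all $d$, $L$ and $U>0$

$$\frac{c}{1+g_\epsilon\Lambda_0^2+(1+g_\epsilon)(\sigma/pU)^2}\;\le\;\frac{\kappa\Delta}{\epsilon}\;\le\;C\,(1+\bar g\Lambda^{2d}).\tag{7}$$

For $\epsilon\ge\Delta$ the same bounds hold for $\Gamma/\Delta$. In that case we also have, for all $0<\omega\le\epsilon$,

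$$\int_{|E|>\omega}\rho_W(E)\,dE\le\frac{\Gamma_+}{\omega},\qquad\Gamma_+=C\Delta\Lambda\,(1+g_*\Lambda^{2d}).\tag{8}$$

The whole line thus lies within a Breit-Wigner tail law of width $\Gamma_+$.

Consider first a diffusive metal, where $L_\eta\propto\eta^{-1/2}$. At fixed $U$ the lower bound in (7) scales as $\epsilon^{d/2-1}/\Lambda_0^2$. Apart from the logarithm, this is the metallic law discussed in [4,10], here valid to all orders in $U$. In 2d the diffusive conductance is constant, and both sides of (7) are flat in $\epsilon$ up to logarithms.

Next let $E_F$ lie inside the spectrum, in the localized regime. By this we mean that $\mathbb E|G_\eta(0,y)|^s$ decays exponentially for some $s<1$, uniformly in $\eta$ and $L$, which is proved at strong disorder [11]. Then $\eta\,\mathbb E|G_\eta(0,y)|^2$ also decays exponentially and uniformly [12], and the density of states is bounded below near $E_F$ [13]. For large $L$ the sum on the right of (5) is therefore at least $c/\eta$. Jensen's inequality then gives a length $l_1$, independent of $\epsilon$, with $L_\eta\le l_1$ for $\epsilon\le\eta\le1$. Hence $g_\epsilon$ and $\bar g$ are at most $p\epsilon l_1^d\Lambda_0$, and $\sigma\le p\epsilon l_1^d$. From (7), for large $L$,

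$$c\Delta\le\Gamma\le C\Delta\qquad\text{if}\quad p\epsilon l_1^d\Lambda^{2d+1}\le1\quad\text{and}\quad U\ge\epsilon l_1^d .\tag{9}$$

For any $U>0$ both conditions hold at small $\epsilon$. In this regime most pairs are far apart, and $\Gamma$ is an average in which only the few overlapping pairs count.

At the Anderson transition and on its insulating side we use the standard scaling description of one particle [14]:

$$g_\eta\le C\ \text{ for all }\eta,\qquad\sigma_0=\epsilon^{\,1-d_1/d+o(1)}\ \text{ for }\epsilon\gtrsim l_1^{-d}.\tag{10}$$

The first relation says that $L_\eta\lesssim\eta^{-1/d}$. The second says that on scales below $L_\epsilon$ the weight sits on a set of dimension $d_1$, the information dimension, which is close to 2 in 3d [15]. We do not prove (10), and it is our only unproved input. With it, (7) gives

$$c\Delta/\Lambda_0^2\le\Gamma\le C\Delta\Lambda^{2d}\qquad\text{for}\quad\epsilon\ge\Delta,\quad pU\ge\sigma_0/\Lambda_0 .\tag{11}$$

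So $\alpha=0$, and the width does not scale as $U^2$. At fixed $U$ and $\epsilon\to0$ only the first relation in (10) is needed.

We now derive (7) and (8). Put $F_\eta=\eta\,\mathrm{Im}\,G_\eta=\eta^2/(h^2+\eta^2)$. The estimates of Wegner [16] and Minami [17] state that

$$\mathbb EF_\eta(x,x)\le\pi p\eta,\qquad\mathbb E\,[F_\eta(x,x)F_\eta(y,y)-F_\eta(x,y)^2]\le(\pi p\eta)^2 .$$

Wegner's estimate also gives $\mathbb EA(x,x)\le p\epsilon$. For a set $B$ of sites let $f_B(\eta)=\mathrm{Tr}\,1_BF_\eta$. Summing the second estimate over $x,y\in B$ and using $0\le F_\eta\le1$, we get

$$\mathbb Ef_B(\eta)^2\le n+n^2,\qquad n=\pi p\eta|B| .\tag{12}$$

Since $A'\le A\le2F_\epsilon$, it follows that

$$c(\epsilon/\Delta)^2\le\mathcal N\le C\,[\epsilon/\Delta+(\epsilon/\Delta)^2].\tag{13}$$

This is why the bounds on $\kappa\Delta/\epsilon$ carry over to $\Gamma/\Delta$ when $\epsilon\ge\Delta$. The identity $\sum_y|\eta G_\eta(0,y)|^2=F_\eta(0,0)$ and the definition (5) give

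$$\sum_y|y|\,\mathbb E|\eta G_\eta(0,y)|^2\le\pi p\eta L_\eta,\qquad\sum_{|y|>a}\mathbb E|\eta G_\eta(0,y)|^2\le2e^{-a/L_\eta}.\tag{14}$$

The width can be read off from the pair resolvents below threshold, $R_0=(H_0+\epsilon)^{-1}$ and $R=(H+\epsilon)^{-1}$. Their difference is exactly

$$X=R_0-R=R_0\Phi^\dagger\,(U^{-1}+\Pi)^{-1}\,\Phi R_0,\qquad\Pi=\Phi R_0\Phi^\dagger .\tag{15}$$

Its matrix elements are $\langle\lambda|X|\mu\rangle=(x_\mu-x_\lambda)\langle\lambda|\mu\rangle$, with $x_\mu=1/(E_\mu+\epsilon)$ and $x_\lambda=1/(E_\lambda+\epsilon)$. For $0\le E_\mu\le2\epsilon$, $E_\lambda\ge0$ and $E=E_\lambda-E_\mu$,

$$\tfrac1{12}\min(|E|,\epsilon)\le\epsilon^2|x_\mu-x_\lambda|\le\min(|E|,\epsilon).\tag{16}$$

With $\|\cdot\|_2$ the Hilbert-Schmidt norm, (4) therefore implies

$$\epsilon^2\,\mathbb E\|\mathcal AX\mathcal A\|_2^2\le\kappa\le72\pi\,\epsilon^2\,\mathbb E\|X\|_2^2 .\tag{17}$$

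For the lower bound we show that repeated scattering cannot screen the repulsion by more than a logarithm. Because the orbitals are real, every element of $\Pi$ is nonnegative:

$$\Pi(x,y)=\int_0^\infty dt\,e^{-\epsilon t}\Big[\sum_{E_m>0}e^{-tE_m}\phi_m(x)\phi_m(y)\Big]^2 .$$

By orthogonality its row sums are $r(x)=\sum_{E_m>0}\phi_m(x)^2/(2E_m+\epsilon)$. This is the sum rule behind Anderson's theorem on dirty superconductors [18]. The inequality $\sum_{x,y}\Pi(x,y)|v_x-v_y|^2\ge0$ shows that $\Pi\le\mathrm{diag}\,r$. Inversion reverses the operator order, so

$$(U^{-1}+\Pi)^{-1}\ge\mathrm{diag}\,\frac{U}{1+Ur(x)} .\tag{18}$$

The exact scattering matrix thus dominates a site-resolved version of the Morel-Anderson pseudopotential [19].

Tile the block by rectangular boxes $B_j$ with sides between $b$ and $2b$, where $b$ is an integer fixed below. If $L<b$, take a single box. Let $u_j$ be the indicator of a subset of $B_j$, and set

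$$c_j=c_j'+c_j'',\qquad c_j'=\frac1U\sum_xu_j(x),\qquad c_j''=p|B_j|+\sum_{x\in B_j}r(x).$$

By the Cauchy-Schwarz inequality in each box, the right side of (18) is at least $\sum_j|u_j\rangle\langle u_j|/c_j$. The pair state $\chi_j=\mathcal A\Phi^\dagger u_j$ has squared norm $s_j=\|Au_jA\|_2^2$, where $u_j$ acts by multiplication. Also $R_0\ge1/3\epsilon$ on the range of $\mathcal A$. Therefore

$$\mathcal AX\mathcal A\ge Y=\sum_j\frac{|R_0\chi_j\rangle\langle R_0\chi_j|}{c_j},\qquad\|\mathcal AX\mathcal A\|_2^2\ge\|Y\|_2^2\ge\frac1{81\epsilon^4}\sum_j\frac{s_j^2}{c_j^2}.\tag{19}$$

We now work in one box and drop the index $j$. Put $n=\pi p\epsilon|B|$ and $n'=\mathbb E\|1_BA'\|_2^2=\rho\epsilon|B|/3$. If $\phi_m$ is in the range of $A'$ and $\phi_{m'}$ is outside that of $A$, then $|E_m-E_{m'}|\ge\epsilon/3$, and the corresponding eigenvalues of $\epsilon G_\epsilon$ differ by at least $1/6$. A shift by $y$ moves at most a fraction $|y|/b$ of the box out of it. Hence, by (14),

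$$\mathbb E\|(1-A)1_BA'\|_2^2\le36\,\mathbb E\|[\epsilon G_\epsilon,1_B]\|_2^2\le72\,nL_\epsilon/b\le n'/16 ,\tag{20}$$

once we take $b=\lceil CL_\epsilon\rceil$ with $C$ large enough. Then $n\le Cg_\epsilon$.

We need a choice of $u$ such that

$$\mathbb E\|(1_B-u)A'\|_2^2\le n'/4,\qquad\mathbb Ec'\le C\sigma|B|/U .\tag{21}$$

If $\sigma=\sigma_0$, take $u=1_{B\cap S}$ and use (6). If $\sigma=g_\epsilon$, take $u=1_B$ when $\mathrm{Tr}\,1_BA>1/2$, and $u=0$ otherwise. The first event has probability at most $2p\epsilon|B|\le Cg_\epsilon$. On the second, $\|A1_BA'\|_2^2\le\frac12\|1_BA'\|_2^2$, so that $\|1_BA'\|_2^2\le2\|(1-A)1_BA'\|_2^2$, and (20) gives (21).

Now write $AuA'=1_BA'-(1-A)1_BA'-A(1_B-u)A'$. The triangle inequality with (20) and (21) bounds the mean of $s$, and $s\le2f_B(\epsilon)$ bounds its second moment:

$$\mathbb Es\ge(1-\tfrac14-\tfrac12)^2n'\ge cn,\qquad\mathbb Es^2\le4(n+n^2).\tag{22}$$

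For $0<E\le1$ one has $1/(2E+\epsilon)\le5\int_\epsilon^2d\eta/(E^2+\eta^2)$. Thus $\sum_{x\in B}r(x)\le5\int_\epsilon^2f_B(\eta)\,d\eta/\eta^2$, and Minkowski's inequality with (12) gives

$$[\mathbb E(c'')^2]^{1/2}\le C\,(n\Lambda_0+\sqrt n)/\epsilon .\tag{23}$$

Let $q=s/(c'+c'')$ and $Q^2=\mathbb Eq^2$. Then $s=qc'+qc''$ and $qc'\le(qc's)^{1/2}$. By Cauchy-Schwarz,

$$\mathbb Es\le(\mathbb Ec')^{1/2}\,Q^{1/2}\,(\mathbb Es^2)^{1/4}+Q\,[\mathbb E(c'')^2]^{1/2}.$$

One of the two terms is at least $\mathbb Es/2$. In either case (21)–(23) yield

$$Q^2\ge\frac{c\,\epsilon^2n}{1+n\Lambda_0^2+(1+n)(\sigma/pU)^2}.\tag{24}$$

The numbers $n$ of all boxes add up to $\pi\epsilon/\Delta$. Inserting (24) in (19) and (17) proves the lower bound in (7).

For the upper bound we count the channels on which the interaction can act. Let $M(\eta)$ be the number of eigenvalues of $X$ above $4/\eta$. By (15), $0\le X\le R_0\le1/\epsilon$, $X\le UR_0\Phi^\dagger\Phi R_0$, and $M\le N$. For $4\epsilon\le\eta\le1$ let $A_\eta$ project on $0<E_m\le\eta$, and put $\mathcal A_\eta=A_\eta\otimes A_\eta$ and $\Psi=\mathcal A_\eta\Phi^\dagger$. Outside the range of $\mathcal A_\eta$ we have $R_0\le1/\eta$, so

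$$X\le2\mathcal A_\eta X\mathcal A_\eta+2(1-\mathcal A_\eta)X(1-\mathcal A_\eta)\le2UR_0\Psi\Psi^\dagger R_0+2/\eta .$$

By the min-max principle, $M(\eta)$ is at most the number of singular values of $\Psi$ whose square exceeds $\epsilon^2/U\eta$. For any operator $\Psi_1$ this implies

$$M(\eta)\le\mathrm{rank}\,\Psi_1+\frac{U\eta}{\epsilon^2}\,\|\Psi-\Psi_1\|_2^2 .\tag{25}$$

To construct $\Psi_1$, let $k\le C\Lambda$ be the smallest positive integer with $4^k\ge U/\epsilon^2$, and put $a=\lceil3kL_\eta\rceil$. Tile the block anew, as before but with $b=ka$. For a box $B$ let $B^i$ be the set of sites within distance $ia$ of it, so that $|B^k|\le3^d|B|$. Write $F=F_\eta$ and $\tilde F=1_{B^k}F1_{B^k}$.

Both $F$ and $\tilde F$ are contractions. Inserting one projector at a time, we see that $F^k1_B$ and $\tilde F^k1_B$ each differ from $1_{B^k}F1_{B^{k-1}}F\cdots F1_B$ in Hilbert-Schmidt norm by at most

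$$\delta=\sum_{i=1}^k\|(1-1_{B^i})F1_{B^{i-1}}\|_2 .$$

Since $|F(x,y)|\le|\eta G_\eta(x,y)|$, (14) gives $\mathbb E\delta^2\le2k^23^d|B|e^{-3k}\le C16^{-k}|B|$.

Let $\tilde F_>$ be the spectral part of $\tilde F$ above $1/4$. Its rank is $m_B\le4f_{B^k}(\eta)$, and dropping the rest changes $\tilde F^k1_B$ by at most $4^{-k}|B|^{1/2}$. Finally, $K=A_\eta F^{-k}$ has norm at most $2^k$. Therefore

$$A_\eta1_B=KF^k1_B=K\tilde F_>^k1_B+Z_B,\qquad\mathbb E\|Z_B\|_2^2\le C4^{-k}|B| .\tag{26}$$

Let $\Theta$ be the orthogonal projector on the range of $K\tilde F_>^k1_B$, which has dimension at most $m_B$. For $x\in B$ the operator $\Psi$ sends $|x\rangle$ to $v\otimes v$, with $v=A_\eta|x\rangle$. Define $\Psi_1|x\rangle=\Theta v\otimes\Theta v$. The squared error is $\|v\|^4-\|\Theta v\|^4\le2\|(1-\Theta)v\|^2\le2\|Z_B|x\rangle\|^2$. Summing over the boxes,

$$\mathrm{rank}\,\Psi_1\le\sum_Bm_B^2,\qquad\mathbb E\|\Psi-\Psi_1\|_2^2\le C4^{-k}N .$$

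We bound $\mathbb Em_B^2$ by (12) and use $|B|\le Ck^{2d}L_\eta^d$ and $p\ge1/2$. Then (25) becomes

$$\mathbb EM(\eta)\le C\,\frac\eta\Delta\,(1+g_\eta\Lambda^{2d}).\tag{27}$$

At bounded conductance there is thus one channel per one-particle level, up to logarithms, although the number of pair states is $(\eta/\Delta)^2$. Now

$$\|X\|_2^2=32\int_{4\epsilon}^\infty M(\eta)\,\frac{d\eta}{\eta^3},\qquad\mathrm{Tr}X=4\int_{4\epsilon}^\infty M(\eta)\,\frac{d\eta}{\eta^2}.$$

Using (27) for $\eta\le1$ and $M\le N$ beyond, we find

$$\epsilon^2\,\mathbb E\|X\|_2^2\le C\frac\epsilon\Delta(1+\bar g\Lambda^{2d}),\qquad\mathbb E\,\mathrm{Tr}X\le C\frac\Lambda\Delta(1+g_*\Lambda^{2d}).\tag{28}$$

With (17), the first inequality completes the proof of (7).

The second inequality gives (8). For $t>0$, with $\mu$ now running over all unperturbed states, Duhamel's formula and $X\ge0$ imply

$$\sum_{\mu,\lambda}|\langle\lambda|\mu\rangle|^2\,[1-\cos t(x_\mu-x_\lambda)]=\mathrm{Re}\,\mathrm{Tr}\,(1-e^{-itR_0}e^{itR})\le t\,\mathrm{Tr}X .$$

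Averaging over $0<t<2/\tau$ shows that the terms with $|x_\mu-x_\lambda|\ge\tau$ have total weight at most $2\,\mathrm{Tr}X/\tau$. By (16) we may take $\tau=\omega/12\epsilon^2$. Dividing by $\mathcal N$ and using (13) gives (8).

The same argument shows why the golden rule cannot be used near the transition. To lowest order in $U$, the operator $(U^{-1}+\Pi)^{-1}$ in (15) is replaced by $U$, and the term $c''$ is not needed. The left side of (17) is then at least $c(\epsilon/\Delta)(pU/\sigma)^2/(1+g_\epsilon)$. Under (10) the corresponding width grows at low energy at least as $U^2\epsilon^{-2(1-d_1/d)+o(1)}$, roughly $\epsilon^{-2/3}$ in 3d. This has the sign of the negative exponents found in [4] for small 3d blocks. But it violates the exact upper bound once $pU\gg\sigma\Lambda^d$. The flat width (11) therefore results from saturation.

We turn to the mobility edge. Following [2,4], take a block with $L=l_1$ and level spacing $\Delta_1=1/pl_1^d$, and let $\epsilon_{m2}$ be the lowest energy at which $\kappa$ reaches 1. From (4) we have $\kappa\le\pi\mathcal N/2$, so (13) gives $\kappa<1$ for $\epsilon<c\Delta_1$. Under (10), the lower bound in (7) gives $\kappa\ge1$ at $\epsilon=C\Delta_1\ln^2l_1$, provided $pU\ge\sigma_0$ at that energy. Hence, for any fixed $\zeta>0$ and large $l_1$,

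$$c\,\Delta_1\le\epsilon_{m2}\le C\,\Delta_1\ln^2l_1\qquad\text{for all}\quad U\ge V\,l_1^{-(d-d_1)+\zeta}.\tag{29}$$

The constants do not depend on $U$, which may be arbitrarily large. In terms of $\epsilon_{m1}\sim Vl_1^{-1/\nu}$, this confirms the scaling $\epsilon_{m2}\propto\epsilon_{m1}^{\nu d}$ of [4] up to a squared logarithm. It excludes the power of $V/U$ in (1). In 3d the edge stays near $V/l_1^3$ as $U$ is reduced from $V$ to about $V/l_1$, whereas (1) with $\alpha=0$ would raise it by a factor of about $l_1^2$.

Since (3) includes level shifts, we should check that the lower bound reflects transitions between different pair states. Assume $g_*\le C$, $pU\ge\sigma_0$ and $\epsilon\ge\Delta$. In the lower bound take $u_j=1_{B_j\cap S}$, and increase $b$ if needed so that $1\le p\epsilon|B_j|\le C$. Then $c_j\ge1/\epsilon$, and (19) and (24) give $\epsilon^2\mathbb E\|Y\|_2^2\ge c\epsilon/\Delta\Lambda^2$.

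Let $w_{mj}$ be the weight of $\phi_m$ in $B_j$, and let $I_m=\sum_jw_{mj}^2$ be its inverse participation ratio over the boxes. The sums $O_{mm'}=\sum_j\langle\phi_m|u_j|\phi_{m'}\rangle^2$ obey $O_{mm'}\le(I_m+I_{m'})/2$ and $\sum_{m'}O_{mm'}\le1$. The diagonal part of $Y$ in the unperturbed basis therefore satisfies

$$\epsilon^2\,\mathbb E\|Y_{\rm diag}\|_2^2\le2\,\mathbb E\sum_{m,m'}O_{mm'}^2\le2\,\mathbb E\sum_mI_m\le2\bar I\,\epsilon/\Delta ,$$

where the sums run over the window $(0,\epsilon]$ and $\bar I$ is the mean of $I_m$ there. Moreover,

$$\|Y\|_2^2\le\mathrm{Tr}\,YX\le\|Y\|_2\|X_{\rm off}\|_2+\|Y_{\rm diag}\|_2\|X\|_2 .$$

Averaging and using (28), we obtain $\epsilon^2\mathbb E\|X_{\rm off}\|_2^2\ge c\epsilon/\Delta\Lambda^2$ whenever $\bar I\le c\Lambda^{-2d-4}$. Off-diagonal elements alone thus reach the lower bound as soon as the orbitals spread over a polylogarithmic number of boxes. In the scaling theory $\bar I$ falls as a power of $\Delta_1/\epsilon$. For $U$ up to a power of $l_1$, discarding the shifts then changes only the power of the logarithm in (29).

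Some questions remain open. We have bounded the width (4) and the tails of $\rho_W$, but have not shown that the line is exactly Lorentzian. Equation (29) locates the edge as defined by the criterion $\kappa=1$ of [2,4], and does not prove that extended pair states exist. The lower bound uses repulsion and time-reversal symmetry. Finally, the model (2) contains no holes, so inelastic decay and the particle-hole channels, which matter in the full many-body problem [8], are left out.

To conclude, we have obtained rigorous two-sided bounds on the width of two quasiparticles above a frozen Fermi sea, to all orders in the repulsion. A sum rule limits the screening of the interaction, and the number of one-particle levels limits the number of scattering channels. At bounded conductance these two constraints fix $\Gamma$ at the level spacing up to logarithms. Given one-particle scaling, they also fix the pair edge at the level spacing of a localization volume, over a wide range of interaction strengths.

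---

[1] D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).

[2] Y. Imry, Europhys. Lett. **30**, 405 (1995).

[3] F. von Oppen and T. Wettig, Europhys. Lett. **32**, 741 (1995).

[4] Ph. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **78**, 4986 (1997); cond-mat/9612006.

[5] F. Stellin and G. Orso, Phys. Rev. B **99**, 224209 (2019); **102**, 144201 (2020).

[6] M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009); V. Chulaevsky and Y. Suhov, Math. Phys. Anal. Geom. **12**, 117 (2009).

[7] M. V. Feigel'man, L. B. Ioffe, V. E. Kravtsov and E. Cuevas, Ann. Phys. (N.Y.) **325**, 1390 (2010).

[8] I. S. Burmistrov, I. V. Gornyi and A. D. Mirlin, Phys. Rev. Lett. **108**, 017002 (2012).

[9] I. S. Burmistrov, S. Bera, F. Evers, I. V. Gornyi and A. D. Mirlin, Ann. Phys. (N.Y.) **326**, 1457 (2011).

[10] Ya. M. Blanter, Phys. Rev. B **54**, 12807 (1996).

[11] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

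[12] G. M. Graf, J. Stat. Phys. **75**, 337 (1994). For a bounded single-site density of compact support, $\eta\,\mathbb E|G_\eta(x,y)|^2\le\mathrm{const}\cdot\mathbb E|G_\eta(x,y)|^s$.

[13] P. D. Hislop and P. Müller, Proc. Amer. Math. Soc. **136**, 2887 (2008). If the single-site density is bounded below on its supporting interval, the density of states is bounded below on compact subintervals of the interior of the spectrum.

[14] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[15] A. Rodriguez, L. J. Vasquez, K. Slevin and R. A. Römer, Phys. Rev. B **84**, 134209 (2011).

[16] F. Wegner, Z. Phys. B **44**, 9 (1981).

[17] N. Minami, Commun. Math. Phys. **177**, 709 (1996); G. M. Graf and A. Vaghi, Lett. Math. Phys. **79**, 17 (2007).

[18] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959); M. Ma and P. A. Lee, Phys. Rev. B **32**, 5658 (1985).

[19] P. Morel and P. W. Anderson, Phys. Rev. **125**, 1263 (1962).
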